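# A short proof of the Puig–Zhou theorem on blocks with trivial source simple modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Danz and Külshammer [5] asked whether a block with Abelian defect groups, all of whose simple modules have trivial sources, must be Morita equivalent to its Brauer correspondent. Puig and Zhou [18, Theorem 1.8] proved a result of this kind for arbitrary defect groups, with the hypothesis imposed on certain local blocks as well. The purpose of this note is to give a short proof of their theorem.

**1.2.** Let $k$ be an algebraically closed field of characteristic $p>0$, $G$ a finite group, and $b$ a block (idempotent) of $G$ over $k$ with defect group $P$. Choose a *source idempotent* $i$, that is, a primitive idempotent of $(kGb)^P$ with ${\rm Br}_P(i)\ne0$. The $P$-interior algebra $A=i(kG)i$ is a *source algebra* of $b$. For $Q\le P$, let $e_Q$ be the unique block of $C_G(Q)$ with $e_Q{\rm Br}_Q(i)\neq0$. The pairs $(Q,e_Q)$ are the Brauer pairs contained in $(P,e)$, where $e=e_P$.

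**1.3.** Set $N=N_G(P,e)$ and $E=N/PC_G(P)$. Then $e$ is a block of $N$, and its source algebra is a twisted group algebra $k_*\hat L$ of $L=P\rtimes E$ [16, Proposition 14.6]. The block $b$ is *inertially controlled* if its fusion is that of $L$, that is, if for all $Q\le P$ and $x\in G$
$$(Q,e_Q)\le{}^x(P,e)\quad\Longrightarrow\quad x\in C_G(Q)N. \tag{1.3.1}$$

**Theorem 1.4** (Puig–Zhou). *The following statements are equivalent.*

(a) *The $P$-interior algebras $A$ and $k_*\hat L$ are isomorphic.*

(b) *The block $b$ is inertially controlled and, for every $Q\le P$, all simple modules in the block $e_Q$ of $C_G(Q)N_P(Q)$ have trivial sources.*

**1.5.** The proof in [18], the only earlier one known to me, is an induction on $|G|$. It constructs a stable equivalence by Puig's criterion [17, Theorem 6.9] and turns it into a Morita equivalence by Linckelmann's criterion [8, Proposition 2.5]. Semicoverings and essential pointed groups are needed to pass to local blocks and central quotients.

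None of these tools occurs below, and there is no induction on the group. Statement (a) says that $P$ acts trivially on the permutation $kP$-module $Y=A\otimes_{kP}k$. If it does not, we take a maximal proper point stabilizer $Q$. Hypothesis (b), used for this one subgroup, makes the Brauer quotient $Y(Q)$ come from a semisimple module, and a trace argument shows that this is impossible.

**1.6.** Several ideas are borrowed. The module $kGi\otimes_{kP}k$ is the *source permutation module* of Kessar and Linckelmann [7]. For $Q=1$, our Lemma 3.2 amounts to their Theorem 1.4(i), which goes back to [8, Proposition 2.3]. The traces used in its proof also appear in the proof of [18, Theorem 4.5]. Lemma 3.1 is Okuyama's lemma [12, Lemma 2.2] (see also [14, Proposition 1.6]) in the form of a splitting criterion. Lemma 4.5 is a case of Alperin's observation on weight modules [1, Lemma 1], as refined in [7, Theorem 1.3]. Semisimplicity of Sylow permutation modules is the classical theme of $p$-radical groups [10]. We prove all these lemmas in the form needed; the facts used without proof are listed in §2.

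**1.7.** The same lemmas give a complement, which is not needed for Theorem 1.4. Let $\ell(b)$ and $\ell(e)$ be the numbers of isomorphism classes of simple $kGb$- and $kNe$-modules.

**Proposition 1.8.** *Assume that $b$ is inertially controlled, that all simple $kGb$-modules have trivial sources, and that $\ell(b)\ge\ell(e)$. Then $A\cong k_*\hat L$ as $P$-interior algebras.*

**1.9.** Alperin's weight conjecture [1] for $b$ implies $\ell(b)\geq\ell(e)$, and blocks with Abelian defect groups are inertially controlled. So the question in 1.1 has a positive answer for every block satisfying that conjecture. A proof of the conjecture has been announced in [13]. I have not checked it, and nothing here depends on it.

## 2. Notation and quoted results

**2.1.** Modules are finite-dimensional left modules, and $U\mid V$ means that $U$ is isomorphic to a direct summand of $V$. Let $K$ be a finite group, $R$ a $p$-subgroup of $K$ and $V$ a $kK$-module. We write
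$${\rm Br}_R:V^R\longrightarrow V(R)=V^R\Big/\sum_{S<R}{\rm Tr}_S^R(V^S)$$
for the Brauer map, and $\varphi(R)$ for the map induced on Brauer quotients by a $kR$-homomorphism $\varphi$. An element $a\in(kK)^R$ acts on $V(R)$ as ${\rm Br}_R(a)\in kC_K(R)$. The Mackey formula gives
$${\rm Br}_R\circ{\rm Tr}_R^K={\rm Tr}_R^{N_K(R)}\circ{\rm Br}_R\quad\text{on }V^R. \tag{2.1.1}$$

A *$p$-permutation module* is a direct summand of a permutation module; equivalently, its indecomposable summands have trivial sources. We use the following facts from [3]. Such a module $V$ has an $R$-stable basis, and the $R$-fixed elements of this basis give a basis of $V(R)$. If $V'$ is a second $p$-permutation module, then $\varphi\mapsto\varphi(R)$ induces an isomorphism of $kN_K(R)$-modules
$${\rm Hom}_k(V,V')(R)\cong{\rm Hom}_k\big(V(R),V'(R)\big). \tag{2.1.2}$$
If $V$ is indecomposable with vertex $R$, then $V(R)$ is an indecomposable projective $k[N_K(R)/R]$-module which determines $V$. This last fact is used only in §6.

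**2.2.** We use the basic properties of Brauer pairs [2], [4]. Every Brauer pair of $b$ is contained in a conjugate of $(P,e)$. If $Q\trianglelefteq R$, and $f$ and $g$ are blocks of $C_G(Q)$ and $C_G(R)$ such that $f$ is $R$-stable and ${\rm Br}_R(f)g=g$, then $(Q,f)\le(R,g)$. For $n\in N$, the idempotents ${}^ni$ and $i$ are conjugate in $(kG)^P$.

In [18], inertial control is defined as an equivalence between the Frobenius categories of $b$ and of $L$. This agrees with (1.3.1). Indeed, (1.3.1) says that the two fusion systems on $P$ coincide. Conversely, any equivalence preserves the property that two morphisms from one object to the maximal object differ by an automorphism of the latter, and for $b$ this property is (1.3.1).

**2.3.** We need three general facts on source algebras.

**2.3.1.** *Let $f$ be a block of $K$ with defect group $D$, and $j\in(kKf)^D$ an idempotent with ${\rm Br}_D(j)\ne0$. Then $U\mid{\rm Ind}_D^K(jU)$ for every $kKf$-module $U$.* This holds because $kKf\mid kKj\otimes_{kD}jkK$ as bimodules [9, Theorems 6.4.6 and 6.4.7].

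**2.3.2.** *Set $i_P={\rm Br}_P(i)$. Then $B=i_P(kN)i_P$ is a source algebra of the block $e$ of $N$, so $B\cong k_*\hat L$, and there is an injective unitary homomorphism of $P$-interior algebras $B\to A$.* See [6, Proposition 4.10] or [9, Theorem 6.15.1].

**2.3.3.** *The fusion system of a block on a defect group $P$ is determined by its source algebra, as a $P$-interior algebra* [15].

**2.4.** We also use Green's theorem [11, Theorem 8.11]: *if $C\trianglelefteq K$ and $K/C$ is a $p$-group, then the restriction to $C$ of a simple $kK$-module is a direct sum of pairwise nonisomorphic simple modules.*

**2.5.** Whenever a subgroup $Q$ of $P$ has been chosen, we set
$$C=C_G(Q),\qquad D=N_P(Q),\qquad H=CD,\qquad f=e_Q,\qquad j={\rm Br}_Q(i).$$
Thus $f$ is a block of $H$, and $j=fj$ is an idempotent of $kC$ commuting with $D$. We denote by $s\in k[D/Q]$ the sum of the elements of $D/Q$.

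## 3. Two lemmas on simple modules

**Lemma 3.1.** *Let $R$ be a $p$-subgroup of a finite group $K$, and let $U$ be a relatively $R$-projective simple $kK$-module with trivial source. If $W$ is a $p$-permutation $kK$-module and $\pi:W\to U$ is a homomorphism with $\pi(R)\ne0$, then $\pi$ is a split surjection.*

**Proof.** Set $\bar K=N_K(R)/R$. For any $p$-permutation $kK$-module $V$, (2.1.1) and (2.1.2) show that $\sigma\mapsto\sigma(R)$ is a surjection
$${\rm Tr}_R^K\big({\rm Hom}_{kR}(U,V)\big)\longrightarrow{\rm Tr}_1^{\bar K}\big({\rm Hom}_k(U(R),V(R))\big). \tag{3.1.1}$$

For $V=U$ the left side is $k\cdot{\rm id}$, by Higman's criterion and Schur's lemma. Hence the nonzero $k\bar K$-module $U(R)$ is projective. All its endomorphisms are then traces from $1$, so they are scalars. As the head and socle of a projective $k\bar K$-module are isomorphic, $U(R)$ is simple.

Therefore $\pi(R)$ is surjective and has a section, which is a trace from $1$ because $U(R)$ is projective. By (3.1.1) for $V=W$, this section is $\sigma(R)$ for some $kK$-homomorphism $\sigma:U\to W$. Then $\pi\sigma$ is nonzero, hence invertible. ∎

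**Lemma 3.2.** *Let $Q$ be a proper subgroup of $P$ and $U$ a simple $kH$-module. Then $s\cdot jU=0$. In particular, the $kD$-module $jU$ has no direct summand isomorphic to $k[D/Q]$.*

**Proof.** The normal $p$-subgroup $Q$ of $H$ acts trivially on $U$, so the statement makes sense. By 2.4, $U=\bigoplus_tU_t$ with pairwise nonisomorphic simple $kC$-modules $U_t$, and $D$ permutes these.

Suppose that $s\cdot jU\ne0$, and choose $v$ in some $jU_t$ with $sv\ne0$. Every nonzero left ideal of $k[D/Q]$ contains $s$, so the vectors $dv$, for $d\in D/Q$, are linearly independent. Each of them lies in $jU$ and in one of the $U_t$. Since $kC$ maps onto $\prod_t{\rm End}_k(U_t)$, there is $c\in kC$ which fixes $v$ and annihilates the other vectors $dv$. Then
$${\rm Tr}_Q^D(jcj)\,v=\sum_{d\in D/Q}d\,jcj\,d^{-1}v=v,$$
so ${\rm Tr}_Q^D(jcj)$ is not nilpotent.

By (2.1.1), however, this element is the image under ${\rm Br}_Q$ of ${\rm Tr}_Q^P(ici)$. The latter lies in the local algebra $A^P$ and, as $Q<P$, in the proper ideal $A^P\cap{\rm Ker}({\rm Br}_P)$. So it is nilpotent, a contradiction. ∎

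## 4. The source permutation module

**4.1.** Let $\omega$ denote the coset $P$, regarded as a basis element of $k[G/P]$. Set
$$M=kGi\omega\cong kGi\otimes_{kP}k,\qquad Y=iM\cong A\otimes_{kP}k .$$
The module $M$ is the image of the idempotent $kG$-endomorphism
$$\varepsilon:k[G/P]\longrightarrow k[G/P],\qquad x\omega\longmapsto xi\omega={}^xi\cdot x\omega .$$
So $M$ is a $p$-permutation module, and its $kP$-direct summand $Y$ has a $P$-stable basis.

Let $Q\le P$. We identify $k[G/P](Q)$ with the span of the $Q$-fixed cosets, which are the $x\omega$ with $Q\le{}^xP$. Then $M(Q)$ is the image of the idempotent map
$$\varepsilon(Q):x\omega\longmapsto m_x={\rm Br}_Q({}^xi)\cdot x\omega, \tag{4.1.1}$$
and $Y(Q)=jM(Q)$.

**Proposition 4.2.** *We have $A\cong k_*\hat L$ as $P$-interior algebras if and only if $P$ acts trivially on $Y$.*

**Proof.** Since $P$ is normal in $L$, it acts trivially on $k_*\hat L\otimes_{kP}k$. This gives one implication.

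For the other, (4.1.1) shows that $M(P)=kN_G(P)\,i_P\omega$. If $x\in N_G(P)$ is not in $N$, then $i_P$ and ${}^xi_P$ lie in different blocks of $C_G(P)$, so $i_Pxi_P=0$. Hence
$$Y(P)=i_PM(P)=B\omega\cong B\otimes_{kP}k .$$
Both $A$ and $B$ are free right $kP$-modules. If $P$ acts trivially on $Y$, it follows that
$$\dim A=|P|\dim Y=|P|\dim Y(P)=\dim B,$$
and the injection in 2.3.2 is an isomorphism. ∎

**4.3.** For $Q\le P$, consider the $p$-permutation $kHf$-module
$$W=kHj\otimes_{kD}k .$$
The homomorphisms from $W$ to a $kH$-module $V$ are the maps $\pi_v$ with $\pi_v(j\otimes1)=v$, where $v$ runs over $(jV)^D$.

**Lemma 4.4.** *Assume that $b$ is inertially controlled, and let $Q\le P$.*

(i) *$W\mid M(Q)$ as $kH$-modules, and hence $jW\mid Y(Q)$ as $kD$-modules.*

(ii) *The $kH$-module $fM(Q)$ is a sum of homomorphic images of $W$.*

(iii) *$U\mid{\rm Ind}_D^H(jU)$ for every $kHf$-module $U$.*

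**Proof.** (i) By (4.1.1), $\varepsilon(Q)$ preserves the span of each $C$-orbit of $Q$-fixed cosets. The orbit $C\omega=H\omega\cong H/D$ is $H$-stable, and so is its complement. Hence $kHj\omega\cong W$ is a direct summand of $M(Q)$.

(ii) The elements $fm_x$ span $fM(Q)$. If $fm_x\ne0$, then $f\,{\rm Br}_Q({}^xi)\ne0$, that is, $(Q,f)\le{}^x(P,e)$. By (1.3.1), $x=cn$ with $c\in C$ and $n\in N$. Write ${}^ni=aia^{-1}$ with $a$ invertible in $(kG)^P$. The element $y=a^{-1}ni\omega$ of $M$ is fixed by $P$ and satisfies $iy=y$. So $v={\rm Br}_Q(y)$ lies in $(jM(Q))^D$. Since $xi\omega=cay$, we get
$$m_x=c\,{\rm Br}_Q(a)\,v\in\pi_v(W).$$

(iii) Let $R$ be a defect group of the block $f$ of $H$. It contains $Q$, so $C_H(R)=C_G(R)$, and this group has a block $g$ with ${\rm Br}_R(f)g=g$. By 2.2,
$$(Q,f)\le(R,g)\le{}^x(P,e)$$
for some $x\in G$. By (1.3.1), ${}^xP={}^cP$ for some $c\in C$, so $R\le{}^cP\cap N_G(Q)={}^cD$. On the other hand, ${\rm Br}_D(j)={\rm Br}_D(i)\ne0$ and $j=fj$, so ${\rm Br}_D(f)\ne0$. Thus $D$ is a defect group of $f$, and 2.3.1 applies. ∎

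**Lemma 4.5.** *Assume that $b$ is inertially controlled, and let $Q\le P$. Every simple $kHf$-module $U$ with trivial source is isomorphic to a direct summand of $W$.*

**Proof.** The $kD$-module $jU$ is a permutation module. By Lemma 4.4(iii) and the Krull–Schmidt theorem, it has a direct summand $k[D/R]$ such that $U\mid{\rm Ind}_R^H(k)$. Let $v\in(jU)^D$ be the sum of the canonical basis of this summand. This basis has an $R$-fixed element, so ${\rm Br}_R(v)\ne0$. Hence $\pi_v(R)\ne0$, and $\pi_v:W\to U$ splits by Lemma 3.1. ∎

## 5. A maximal stabilizer: the proof of Theorem 1.4

**5.1.** Assume (b). By Proposition 4.2, we have to show that $P$ acts trivially on $Y$. Suppose that it does not. Choose a $P$-stable basis of $Y$, and let $Q$ be maximal among the stabilizers of its elements which are different from $P$. Then $D\ne Q$, and a basis element fixed by $Q$ has stabilizer $P$ or $Q$. Therefore, as $kD$-modules,
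$$Y(Q)\cong k^{\oplus m}\oplus k[D/Q]^{\oplus r}\qquad\text{with } r\ge1. \tag{5.1.1}$$

**5.2.** Let $U$ be a simple $kHf$-module. It has trivial source by hypothesis, so Lemmas 4.5 and 4.4(i) give $jU\mid Y(Q)$. By (5.1.1), $jU$ is a direct sum of copies of $k$ and of $k[D/Q]$. Lemma 3.2 excludes the second kind. Hence *$D$ acts trivially on $jU$.*

**5.3.** It follows that ${\rm Br}_D(v)\ne0$ for every nonzero $v\in jU$. Moreover, $U$ is relatively $D$-projective by Lemma 4.4(iii). So Lemma 3.1 shows that every nonzero homomorphism $\pi_v:W\to U$ splits. Thus every maximal submodule of $W$ has a complement, and $W$ is semisimple.

By Lemma 4.4(ii), $fM(Q)$ is semisimple too. By 5.2, $D$ then acts trivially on $jfM(Q)=Y(Q)$. This contradicts (5.1.1), and (a) is proved.

**5.4.** Conversely, assume (a). Then $A\cong B$, so by 2.3.3 the fusion of $b$ is that of the block $e$ of $N$. It is therefore induced by elements of $N$, and $b$ is inertially controlled.

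Let $Q\le P$, and let $U$ be a simple $kHf$-module. By Lemma 4.4(iii) we have $jU\ne0$, so $(jU)^D\ne0$ and $U$ is a quotient of $W$. Hence $jU$ is a quotient of $jW$, on which $D$ acts trivially by Lemma 4.4(i) and Proposition 4.2. So ${\rm Ind}_D^H(jU)$ is a permutation module, and its direct summand $U$ has trivial source. This proves (b). ∎

**5.5.** Since $Y$ is a direct summand of $k[G/P]$ as a $kP$-module, the subgroup $Q$ in 5.1 has the form $P\cap{}^xP$ with $x\in G$. So it is enough to assume the trivial source condition in (b) for the proper subgroups of $P$ of this form.

## 6. Counting weights: the proof of Proposition 1.8

**6.1.** We first show that every indecomposable direct summand $V$ of $M$ has vertex $P$. Conjugating a suitable Brauer pair into $(P,e)$, we find a vertex $Q\le P$ of $V$ with $X=fV(Q)\ne0$. By 2.1, $X$ is a projective $k[H/Q]$-module. It is a direct summand of $fM(Q)$, so by Lemma 4.4(ii) it is generated by $(jX)^D$. As $jX$ is free over $k[D/Q]$, we have $(jX)^D=s\cdot jX$. Hence $s\cdot jU\ne0$ for any simple quotient $U$ of $X$, and Lemma 3.2 forces $Q=P$.

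**6.2.** Thus $V$ is determined by the indecomposable projective $k[N_G(P)/P]$-module $V(P)$. This module belongs to the Brauer correspondent of $b$, which is Morita equivalent to $kNe$. So $M$ has at most $\ell(e)$ isomorphism classes of indecomposable direct summands. By Lemma 4.5 for $Q=1$, where $W\cong M$, all $\ell(b)$ simple $kGb$-modules occur among them. Since $\ell(b)\ge\ell(e)$, the module $M$ is semisimple.

**6.3.** Let $S$ be a simple $kGb$-module and $v$ a nonzero element of $(iS)^P$. The map $\pi_v:M\to S$ splits, and $S(P)\ne0$ by 6.1, so $\pi_v(P)\ne0$. Since ${\rm Br}_P(i\omega)$ generates $M(P)$ over $kN_G(P)$, we get ${\rm Br}_P(v)\ne0$.

But ${\rm Br}_P$ annihilates the sum of any nontrivial orbit in a $P$-stable basis of $iS$. So there is no such orbit, and $P$ acts trivially on $iS$. As $M$ is semisimple, $P$ acts trivially on $Y=iM$, and Proposition 4.2 completes the proof. ∎

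## References

[1] J. L. Alperin, *Weights for finite groups*, Proc. Sympos. Pure Math. 47 (1987), 369–379.

[2] J. L. Alperin and M. Broué, *Local methods in block theory*, Ann. of Math. 110 (1979), 143–157.

[3] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985), 401–408.

[4] M. Broué and L. Puig, *Characters and local structure in $G$-algebras*, J. Algebra 63 (1980), 306–317.

[5] S. Danz and B. Külshammer, *Vertices, sources and Green correspondents of the simple modules for the large Mathieu groups*, J. Algebra 322 (2009), 3919–3949.

[6] Y. Fan and L. Puig, *On blocks with nilpotent coefficient extensions*, Algebr. Represent. Theory 1 (1998), 27–73; revised form, 2 (1999), 209.

[7] R. Kessar and M. Linckelmann, *The source permutation module of a block of a finite group algebra*, arXiv:2507.15125.

[8] M. Linckelmann, *Stable equivalences of Morita type for self-injective algebras and $p$-groups*, Math. Z. 223 (1996), 87–100.

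[9] M. Linckelmann, *The Block Theory of Finite Group Algebras*, Vol. II, Cambridge University Press, 2018.

[10] K. Motose and Y. Ninomiya, *On the subgroups $H$ of a group $G$ such that $J(KH)KG\supset J(KG)$*, Math. J. Okayama Univ. 17 (1975), 171–176.

[11] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.

[12] T. Okuyama, *Module correspondence in finite groups*, Hokkaido Math. J. 10 (1981), 299–318.

[13] OpenAI, *The Blockwise Alperin Weight Conjecture*, preprint, September 2026, github.com/openai/math.

[14] L. Puig, *Pointed groups and construction of characters*, Math. Z. 176 (1981), 265–292.

[15] L. Puig, *Local fusions in block source algebras*, J. Algebra 104 (1986), 358–369.

[16] L. Puig, *Pointed groups and construction of modules*, J. Algebra 116 (1988), 7–129.

[17] L. Puig, *On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks*, Progress in Math. 178, Birkhäuser, 1999.

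[18] L. Puig and Y. Zhou, *On blocks with trivial source simple modules*, arXiv:1004.1702.

**Abstract.** Puig and Zhou characterized the blocks having the same source algebra as their Brauer correspondent by control of fusion and a trivial source condition on the simple modules of local blocks. We give a short proof based on one Brauer quotient of the source permutation module, with no stable equivalences and no induction on the group. For a block satisfying Alperin's weight conjecture, we show that the trivial source condition is needed only for the block itself.
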